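\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\Cenv}{C^*_{\mathrm{env}}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

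\title[Fock Representations and C*-envelopes of Self-Similar Graphs]{Fock Representations and C*-envelopes of Self-Similar $\bN$-Actions on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Yang that the universal non-selfadjoint operator algebra $\cA_{\bN,E}$ of a self-similar graph has C*-envelope $\cO_{\bZ,E}$. The proof compares every Toeplitz representation with a single Fock representation, and it needs no Wold decomposition. It also gives the exact condition under which $\cA_{\bN,E}$ embeds canonically in $\cO_{\bZ,E}$.
\end{abstract}

\maketitle

\section{Introduction}

The C*-envelope of an operator algebra is the minimal C*-algebra generated by a completely isometric copy of it. The notion is due to Arveson \cite{Arveson1969}, and its existence to Hamana \cite{Hamana1979}. It is known for tensor algebras of C*-correspondences \cite{KK2006b, MS1998}, and for the reduced operator algebras of submonoids of groups \cite{Sehnem2022} and of many small categories \cite{BBD2023}. See \cite{Chakraborty2026} for recent consequences in dilation theory. To apply the results on reduced algebras to a universal algebra, one still has to compare the two norms and to identify the boundary quotient.

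Li and Yang \cite[Theorem 5.1]{LY2023} computed the C*-envelope of the universal algebra $\cA_{\bN,E}$ of a self-similar $\bN$-action on a finite graph $E$. It is the Exel--Pardo algebra $\cO_{\bZ,E}$ of \cite{EP2017}. Their proof splits a representation into four parts by a Wold decomposition. One part is maximal, and the other three are dilated by two separate constructions. The theorem of Dritschel and McCullough \cite{DM2005} then gives the envelope. We know of no other proof in the literature.

In this paper we estimate norms instead of classifying representations. Let $(W,L)$ be the natural representation on $\ell^2(E^*\times\bZ)$, and let $(\su,\sS)$ be the generators of $\cO_{\bZ,E}$. For every Toeplitz representation $(V,S)$ and every matrix polynomial $f$, we show that
\[
\|f(V,S)\|\le\|f(W,L)\|\le\|f(\su,\sS)\|.
\]
The first inequality comes from a Poisson kernel and von Neumann's inequality. The second holds because $(W,L)$ can be translated onto arbitrarily long paths, where it satisfies the Cuntz--Krieger relations. Hence $\cA_{\bN,E}$ sits inside $\cO_{\bZ,E}$, and the Schwarz inequality shows that $\cO_{\bZ,E}$ is the envelope. There are no cases to distinguish, and we use no uniqueness theorem and none of the envelope computations mentioned above. The hypothesis on the restriction map enters at one point only, which lets us weaken it to a sharp one. We do not reprove the Wold decomposition of \cite{LY2023}, and our dilations, unlike theirs, are not explicit.

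Each of our tools has earlier sources. The Poisson kernel is Popescu's \cite{Popescu1999}; see \cite{MS2009} for correspondences. Operators like our $W_T$ appear in \cite{BLi2022} and \cite[Lemma 3.8]{LY2023}. For odometer semigroups, Ghatak, Rakshit, Sarkar and Suryawanshi \cite{GRSS2024} dilate representations whose row contraction is pure to Fock representations. Computing a quotient norm by translating on the right is a familiar device for tensor algebras \cite{KK2006a, KK2006b, MS1998}. The Schwarz inequality argument is the usual one for Cuntz algebras \cite{Arveson2011}. Our contribution is to combine these tools so that the decomposition and both dilation constructions become unnecessary.

\section{Self-similar graphs}

We recall the setting of \cite{LY2023}. Let $\bN=\{0,1,2,\dots\}$. Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph without sources, so that $vE^1=r^{-1}(v)$ is non-empty for each vertex $v$. A path of length $|\mu|=k$ is a word $\mu=e_1\cdots e_k$ with $s(e_i)=r(e_{i+1})$, and vertices are the paths of length $0$. We write $E^k$ for the paths of length $k$, and $E^*$ for all finite paths.

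\begin{defn}
A \emph{self-similar graph} $(\bN,E)$ is an action $(n,\mu)\mapsto n\cdot\mu$ of $\bN$ on $E$ by graph automorphisms, together with restrictions $n|_\mu\in\bN$ for $n\in\bN$ and $\mu\in E^0\cup E^1$, such that
\[
(m+n)|_\mu=m|_{n\cdot\mu}+n|_\mu,\qquad n|_v=n\quad(v\in E^0),\qquad n|_e\cdot s(e)=n\cdot s(e)\quad(e\in E^1).
\]
\end{defn}

The action and the restrictions extend to paths by the rules
\begin{equation}\label{E:paths}
n\cdot(\mu\nu)=(n\cdot\mu)(n|_\mu\cdot\nu),\qquad n|_{\mu\nu}=(n|_\mu)|_\nu .
\end{equation}
By induction on length, $\bN$ acts on each $E^k$ by permutations, and for all $\mu\in E^*$,
\begin{equation}\label{E:rs}
(m+n)|_\mu=m|_{n\cdot\mu}+n|_\mu,\qquad r(n\cdot\mu)=n\cdot r(\mu),\qquad s(n\cdot\mu)=n|_\mu\cdot s(\mu).
\end{equation}
For negative $n$, we let $n\cdot\mu$ denote the corresponding power of the inverse permutation.

For an edge $e$, the numbers $n|_e=\sum_{i=0}^{n-1}1|_{i\cdot e}$ are the partial sums of a periodic sequence in $\bN$. So they either all vanish or tend to infinity. In the second case we call $e$ \emph{active}. The standing assumption (A) of \cite[Section 3.2]{LY2023} is that every edge is active. As $E$ has no sources, it implies the following condition, which is all that we need:
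\begin{equation}\label{E:A0}\tag{A$_0$}
\text{every vertex is the range of an active edge.}
\end{equation}

\begin{eg}
Take one vertex and loops $e_1,\dots,e_n$, permuted cyclically, with $1|_{e_i}=0$ for $i<n$ and $1|_{e_n}=m\geq1$. All edges are active. This gives the Baumslag--Solitar semigroup with relation $a^nb=ba^m$, and the odometer semigroup when $m=1$. On the other hand, two fixed loops $e,e'$ with $1|_e=1$ and $1|_{e'}=0$ satisfy \eqref{E:A0} but not (A).
\end{eg}

A \emph{Toeplitz--Cuntz--Krieger (TCK) family} $S$ on a Hilbert space $\cH$ consists of mutually orthogonal projections $S_v$ $(v\in E^0)$ with sum $I$, and operators $S_e$ $(e\in E^1)$, such that
\[
S_e^*S_e=S_{s(e)},\qquad \sum_{e\in vE^1}S_eS_e^*\le S_v .
\]
It is a \emph{Cuntz--Krieger (CK) family} if the last relation is an equality for every $v$. Put $S_{e_1\cdots e_k}=S_{e_1}\cdots S_{e_k}$. Then $S_\mu S_\nu$ equals $S_{\mu\nu}$ if $s(\mu)=r(\nu)$, and is $0$ otherwise. For each $k$, the $S_\mu$ with $\mu\in E^k$ are partial isometries with orthogonal ranges.

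\begin{defn}
A \emph{Toeplitz representation} $(V,S)$ of $(\bN,E)$ is an isometry $V$ and a TCK family $S$ on the same space such that, for $n\in\bN$ and $\mu\in E^0\cup E^1$,
\begin{align}
V^nS_\mu&=S_{n\cdot\mu}V^{n|_\mu},\label{E:SS}\tag{SS}\\
S_{n\cdot\mu}^*V^n&=V^{n|_\mu}S_\mu^*.\label{E:NC}\tag{NC}
\end{align}
It is of \emph{unitary + CK type} if $V$ is unitary and $S$ is a CK family.
\end{defn}

By \eqref{E:paths}, the relation \eqref{E:SS} holds for all $\mu\in E^*$. If $V$ is unitary, then \eqref{E:SS} can be rewritten as
\begin{equation}\label{E:neg}
V^{-n}S_{n\cdot\mu}=S_\mu V^{-(n|_\mu)},
\end{equation}
which is the adjoint of \eqref{E:NC}. So \eqref{E:NC} is automatic in that case.

A \emph{matrix polynomial} $f$ is a finitely supported family $(a_{\mu,n})_{\mu\in E^*,\,n\in\bN}$ in some $M_d(\bC)$, and we set
\[
f(V,S)=\sum_{\mu,n}a_{\mu,n}\otimes S_\mu V^n .
\]
We write $X$ for $I_d\otimes X$ when no confusion can arise. By \eqref{E:SS}, the operators $S_\mu V^n$ span a unital algebra. The \emph{universal operator algebra} $\cA_{\bN,E}$ is the closure of this algebra in the direct sum of all Toeplitz representations. Thus the matrix polynomials are dense in $M_d(\cA_{\bN,E})$, with norm
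\[
\|f\|=\sup_{(V,S)}\|f(V,S)\|.
\]
Our convention $\sum_vS_v=I$ does not affect this norm. Without it, $\sum_vS_v$ still commutes with $V$ and $S$, and every $S_\mu V^n$ vanishes on its kernel.

The self-similar action extends uniquely to $\bZ$, with $(-n)|_{n\cdot\mu}=-(n|_\mu)$. The algebra $\cO_{\bZ,E}$ of \cite{EP2017} is the universal unital C*-algebra generated by a unitary $\su$ and a CK family $\sS$ satisfying \eqref{E:SS} for all $n\in\bZ$. The relations for negative integers are \eqref{E:neg}, so they are redundant. Hence $\cO_{\bZ,E}$ is the universal C*-algebra for representations of unitary + CK type. In particular, $f\mapsto f(\su,\sS)$ defines a unital completely contractive homomorphism
\[
j:\cA_{\bN,E}\to\cO_{\bZ,E},
\]
whose range generates $\cO_{\bZ,E}$ as a C*-algebra.

\section{Fock representations of self-similar graphs}

This section shows that one concrete representation attains the norm of $\cA_{\bN,E}$ (Proposition~\ref{P:Fock}). Condition \eqref{E:A0} is not needed here.

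\subsection{The Fock representation}
Let $T$ be an isometry on a Hilbert space $\cH$. On $\ell^2(E^*)\otimes\cH$, define
\[
W_T(\delta_\nu\otimes\xi)=\delta_{1\cdot\nu}\otimes T^{1|_\nu}\xi,
\qquad
L_\mu(\delta_\nu\otimes\xi)=
\begin{cases}
\delta_{\mu\nu}\otimes\xi,&\text{if }s(\mu)=r(\nu),\\
0,&\text{otherwise.}
\end{cases}
\]
Then $W_T$ is an isometry and $L$ is a TCK family. By \eqref{E:rs},
\begin{equation}\label{E:power}
W_T^n(\delta_\nu\otimes\xi)=\delta_{n\cdot\nu}\otimes T^{n|_\nu}\xi\qquad(n\in\bN).
\end{equation}

Let $Z$ be the bilateral shift on $\ell^2(\bZ)$, and write $W=W_Z$. It acts on $\cK=\ell^2(E^*\times\bZ)$ by
\[
W\delta_{\nu,m}=\delta_{1\cdot\nu,\;1|_\nu+m}.
\]
So $W$ permutes the standard basis and is unitary.

\begin{lem}\label{L:rep}
The pair $(W,L)$ on $\cK$ is a Toeplitz representation.
\end{lem}

\begin{proof}
If $s(\mu)=r(\nu)$, then $W^nL_\mu$ and $L_{n\cdot\mu}W^{n|_\mu}$ agree on $\delta_{\nu,m}$ by \eqref{E:paths} and \eqref{E:power}. Otherwise $s(n\cdot\mu)\ne r(n|_\mu\cdot\nu)$ by \eqref{E:rs}, and both operators annihilate $\delta_{\nu,m}$. This proves \eqref{E:SS}, and \eqref{E:NC} follows since $W$ is unitary.
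\end{proof}

\subsection{Comparison with an arbitrary Toeplitz representation}

\begin{prop}\label{P:Fock}
For every Toeplitz representation $(V,S)$ and every matrix polynomial $f$,
\[
\|f(V,S)\|\le\|f(W_V,L)\|\le\|f(W,L)\|.
\]
\end{prop}

\begin{proof}
Let $(V,S)$ act on $\cH$, and consider the projections $P_k=\sum_{\mu\in E^k}S_\mu S_\mu^*$. By \eqref{E:SS} and \eqref{E:NC},
\[
VS_eS_e^*=S_{1\cdot e}V^{1|_e}S_e^*=S_{1\cdot e}S_{1\cdot e}^*V .
\]
Summing over $e$ shows that $V$ commutes with $P_1$. Fix $0<t<1$. Then $V$ also commutes with $\Delta=(I-t^2P_1)^{1/2}$. Define
\[
C:\ell^2(E^*)\otimes\cH\to\cH,\qquad C(\delta_\mu\otimes\xi)=t^{|\mu|}S_\mu\Delta\xi .
\]
This row operator is a coisometry, because
\[
\sum_{\mu\in E^*}t^{2|\mu|}S_\mu\Delta^2S_\mu^*=\sum_{k\geq0}\bigl(t^{2k}P_k-t^{2k+2}P_{k+1}\bigr)=P_0=I .
\]
From the definition, $CL_\mu=t^{|\mu|}S_\mu C$. Also $CW_V=VC$, since
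\[
CW_V(\delta_\mu\otimes\xi)=t^{|\mu|}S_{1\cdot\mu}V^{1|_\mu}\Delta\xi=t^{|\mu|}VS_\mu\Delta\xi .
\]
Therefore
\[
Cf(W_V,L)C^*=\sum_{\mu,n}t^{|\mu|}a_{\mu,n}\otimes S_\mu V^n .
\]
Letting $t\to1$ gives the first inequality.

For the second, let $F\subset E^*$ be finite. By \eqref{E:power}, the compression of $f(W_T,L)$ to $\bC^d\otimes\ell^2(F)\otimes\cH$ has the form $p_F(T)$, where $p_F$ is a matrix of polynomials in one variable that does not depend on $T$. The isometry $V$ extends to a unitary, and $Z$ has spectrum $\bT$. So the spectral theorem gives von Neumann's inequality
\[
\|p_F(V)\|\le\sup_{z\in\bT}\|p_F(z)\|=\|p_F(Z)\|\le\|f(W,L)\|.
\]
The supremum of the left side over $F$ is $\|f(W_V,L)\|$.
\end{proof}

\begin{rem}
The last step works equally well with the unilateral shift in place of $Z$, which turns $(W,L)$ into the left regular representation of \cite{LY2023}. So the universal and the reduced operator algebras of $(\bN,E)$ are completely isometrically isomorphic.
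\end{rem}

\section{Dilation and the C*-envelope}

Let $\cA$ be a unital operator algebra. Its C*-envelope is a C*-algebra $\Cenv(\cA)$, generated by the range of a unital completely isometric homomorphism $\iota$ on $\cA$, with the following property. If $j$ is any unital completely isometric homomorphism of $\cA$ into a C*-algebra, then there is a surjective $*$-homomorphism $\theta:C^*(j(\cA))\to\Cenv(\cA)$ with $\theta\circ j=\iota$. The goal of this section is the following theorem, which under assumption (A) is \cite[Theorem 5.1]{LY2023}.

\begin{thm}\label{T:main}
Let $(\bN,E)$ be a self-similar graph satisfying \eqref{E:A0}. Then $j:\cA_{\bN,E}\to\cO_{\bZ,E}$ is completely isometric, and it identifies $\Cenv(\cA_{\bN,E})$ with $\cO_{\bZ,E}$, the universal C*-algebra for representations of unitary + CK type.
\end{thm}

We use two textbook facts about unital completely positive (ucp) maps \cite[Chapters 3 and 7]{Paulsen2002}. The first is Arveson's extension theorem: a unital complete contraction from a unital subalgebra of a C*-algebra into $\cB(\cH)$ extends to a ucp map on the C*-algebra. The second is that a ucp map $\Phi$ satisfies the Schwarz inequality $\Phi(xx^*)\geq\Phi(x)\Phi(x)^*$, and that the elements $x$ for which equality holds for both $x$ and $x^*$ form a C*-algebra on which $\Phi$ is multiplicative. This C*-algebra is the \emph{multiplicative domain} of $\Phi$.

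We begin with the fact that will make $\cO_{\bZ,E}$ minimal.

\begin{prop}\label{P:UEP}
Let $\pi$ be a unital $*$-representation of $\cO_{\bZ,E}$. If a ucp map $\Phi$ on $\cO_{\bZ,E}$ agrees with $\pi$ on $j(\cA_{\bN,E})$, then $\Phi=\pi$.
\end{prop}

\begin{proof}
Let $x$ be one of the generators $\su,\sS_v,\sS_e$. Then $x^*x$ is $1$ or a vertex projection, so $\Phi(x^*x)=\Phi(x)^*\Phi(x)$. In the same way, $\Phi(xx^*)=\Phi(x)\Phi(x)^*$ when $x$ is $\su$ or $\sS_v$. For edges, the Schwarz inequality gives $\Phi(\sS_e\sS_e^*)\geq\pi(\sS_e)\pi(\sS_e)^*$. Both sides sum to $I$ over $e\in E^1$, so equality holds for each $e$. Thus all generators lie in the multiplicative domain, and $\Phi=\pi$.
\end{proof}

\subsection{Translation to long paths}
Let $Q_k$ be the projection of $\cK$ onto $\overline{\spn}\{\delta_{\mu,n}:|\mu|\geq k,\ n\in\bZ\}$. The next lemma is the only place where \eqref{E:A0} is used.

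\begin{lem}\label{L:long}
Assume \eqref{E:A0}. Then $\|f(W,L)Q_k\|=\|f(W,L)\|$ for every matrix polynomial $f$ and every $k\geq1$.
\end{lem}

\begin{proof}
The space $\cK$ is the orthogonal sum of the subspaces
\[
\cK_w=\overline{\spn}\{\delta_{\mu,n}: s(\mu)=n\cdot w\}\qquad(w\in E^0).
\]
Each is invariant under $L$, and also under $W$ by the last identity in \eqref{E:rs}. So $\|f(W,L)\|$ is the maximum of the norms of its restrictions to the $\cK_w$. It therefore suffices to find, for each $w$, an isometry $R:\cK_w\to Q_k\cK$ that intertwines $W$ and $L$. Indeed, we then have
\[
\|f(W,L)|_{\cK_w}\|=\|f(W,L)R\|\le\|f(W,L)Q_k\|.
\]

By \eqref{E:A0}, there is a path $\nu$ of length $k$ with range $w$ all of whose edges are active. By \eqref{E:paths}, $n|_\nu\to\infty$ as $n\to\infty$. Put $\eta=\delta_{\nu,0}$. Since $W^n\eta=\delta_{n\cdot\nu,\,n|_\nu}$ for $n\geq0$, the orbit of $\eta$ under the permutation $W$ is infinite. Hence the basis vectors $W^n\eta$, $n\in\bZ$, are distinct. The path indexing $W^n\eta$ is $n\cdot\nu$, which has length $k$ and range $n\cdot w$. Define
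\[
R\delta_{\mu,n}=L_\mu W^n\eta\qquad(s(\mu)=n\cdot w).
\]
The right side is a basis vector in $Q_k\cK$. It determines $\mu$, by deleting the last $k$ edges of its path. It then determines $W^n\eta$, and hence $n$. So $R$ is an isometry into $Q_k\cK$. It clearly intertwines the operators $L_\mu$, and by \eqref{E:SS},
\[
RW\delta_{\mu,n}=L_{1\cdot\mu}W^{1|_\mu+n}\eta=WL_\mu W^n\eta=WR\delta_{\mu,n}.\qedhere
\]
\end{proof}

\begin{prop}\label{P:quotient}
Assume \eqref{E:A0}. Then $\|f(W,L)\|\le\|f(\su,\sS)\|$ for every matrix polynomial $f$.
\end{prop}

\begin{proof}
Let $\cT$ be the C*-algebra generated by $W$ and $L$, and let
\[
\cJ=\{x\in\cT:\|xQ_k\|\to0\text{ as }k\to\infty\}.
\]
This is a closed left ideal. If $g$ is one of $W,L_v,L_e$ or their adjoints, then $g$ shortens paths by at most one edge, so $\|xgQ_{k+1}\|\le\|xQ_k\|$. Hence $\cJ$ is a two-sided ideal. It contains each $L_v-\sum_{e\in vE^1}L_eL_e^*$, since this operator vanishes on $Q_1\cK$. So the image of $(W,L)$ in $\cT/\cJ$ is of unitary + CK type. By the universal property of $\cO_{\bZ,E}$, the image of $f(W,L)$ in $M_d(\cT/\cJ)$ has norm at most $\|f(\su,\sS)\|$.

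That norm is equal to $\|f(W,L)\|$. Indeed, for $x\in M_d(\cJ)$, Lemma~\ref{L:long} gives
\[
\|f(W,L)+x\|\geq\|f(W,L)Q_k\|-\|xQ_k\|\longrightarrow\|f(W,L)\|.\qedhere
\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{T:main}}]
By Propositions~\ref{P:Fock} and~\ref{P:quotient}, $\|f\|\le\|f(\su,\sS)\|$ for all matrix polynomials. So the complete contraction $j$ is completely isometric. Let $\theta:\cO_{\bZ,E}\to\Cenv(\cA_{\bN,E})$ be the surjective $*$-homomorphism with $\theta\circ j=\iota$, and let $\pi$ be a faithful unital $*$-representation of $\cO_{\bZ,E}$. By Arveson's extension theorem, $\pi\circ j\circ\iota^{-1}$ extends to a ucp map $\Psi$ on $\Cenv(\cA_{\bN,E})$. Then $\Psi\circ\theta$ agrees with $\pi$ on $j(\cA_{\bN,E})$, so $\Psi\circ\theta=\pi$ by Proposition~\ref{P:UEP}. Hence $\theta$ is injective.
\end{proof}

\subsection{Maximal representations and sharpness}
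The description of maximal representations in \cite{LY2023} is now a consequence of the theorem. Here representations of $\cA_{\bN,E}$ are unital and completely contractive. One is \emph{maximal} if it is a direct summand of each of its dilations.

\begin{cor}
Assume \eqref{E:A0}. Every representation of $\cA_{\bN,E}$ dilates to one of unitary + CK type, and it is maximal if and only if it is itself of that type.
\end{cor}

\begin{proof}
Regard $\cA_{\bN,E}$ as a subalgebra of $\cO_{\bZ,E}$. By the theorems of Arveson and Stinespring, each representation $\rho$ of $\cA_{\bN,E}$, say on $\cH$, is a compression of the restriction of a $*$-representation of $\cO_{\bZ,E}$. If $\rho$ is maximal, it is a direct summand of that restriction, so it is of unitary + CK type. Conversely, suppose that $\rho$ is of that type, and let $\sigma$ be a dilation of $\rho$. Dilate $\sigma$ further to a $*$-representation $\pi$ of $\cO_{\bZ,E}$. The compression of $\pi$ to $\cH$ is multiplicative by Proposition~\ref{P:UEP}. So $\cH$ reduces $\pi$, and hence $\sigma$.
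\end{proof}

Finally, the hypothesis of Theorem~\ref{T:main} cannot be weakened.

\begin{prop}
If \eqref{E:A0} fails, then $j$ is not injective.
\end{prop}

\begin{proof}
Suppose that no edge in $wE^1$ is active, and choose $N\geq1$ that acts trivially on $E^0\cup E^1$. Then $\su^N\sS_e=\sS_e$ for all $e\in wE^1$, and the CK relation at $w$ gives $\su^N\sS_w=\sS_w$. This identity fails in $\cA_{\bN,E}$, because $W^NL_w\delta_{w,0}=\delta_{w,N}\ne L_w\delta_{w,0}$.
\end{proof}

\begin{eg}
Let $E$ be a single loop $e$ with $1|_e=0$. Then $\sS_e$ is unitary and $\su=1$, so $\cO_{\bZ,E}=C(\bT)$. But $WL_e=L_e\ne L_eW$, so $\cA_{\bN,E}$ is not commutative. In this case $\cO_{\bZ,E}$ is not even abstractly isomorphic to the C*-envelope.
\end{eg}

\end{document}
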